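\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\pol}{Pol}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\F}{{\mathscr F}}
\renewcommand{\L}{{\mathscr L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title[The locally maximal clones]{The locally maximal clones on a countable set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 08A40; secondary 03E15}
\keywords{clone lattice, local clones, maximal clones, Rosenberg's theorem, analytic sets}

\begin{document}

\begin{abstract}
Rosenberg's theorem describes the maximal clones on a finite set by six families of relations. We prove that the maximal locally closed clones on a countably infinite set admit no such description: no analytic set of relations defines exactly these clones, and the number of Borel families required is $\aleph_1$. The obstruction begins at arity three. The locally maximal clones of unary and binary relations form seven explicit families.
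\end{abstract}

\maketitle

\section{The problem and the result}

Fix a countably infinite set $X$, and write $\O$ for the set of its finitary operations. A \emph{clone} is a subset of $\O$ which contains the projections and is closed under composition. It is \emph{local} iff it contains every operation that it interpolates on all finite sets. For a finitary relation $\rho$, let $\pol\rho$ consist of the operations preserving $\rho$. The local clones are exactly the intersections of clones of this form \cite{Rom77}. A dual atom of the lattice of local clones is called \emph{locally maximal}; each of these is $\pol\rho$ for a single relation $\rho$.

On a finite set, Rosenberg \cite{Ros70} described all maximal clones by six families of relations. On $X$ there are $2^{2^{\aleph_0}}$ maximal clones \cite{Gav65}, far too many for such a list. Machida and Pinsker \cite{MP} regard a description of either the maximal or the minimal clones on an infinite set as unrealistic, and they determine instead the atoms above the permutations. For local clones, however, counting is no obstacle. The local clones above the permutations are quite well understood \cite{BCP}, and it is natural to hope for a full analogue of Rosenberg's theorem.

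This problem goes back to Rosenberg and Schweigert \cite{RS82} and to Rosenberg and Szab\'o \cite{RSz84}; see also \cite{RS00} and the survey \cite{GP08}. The paper \cite{RSz84} gives an explicit system of relations such that every proper local clone preserves one of them. Some of its families yield locally maximal clones. The rest of the system consists of five types of binary relations, one type of ternary relations, and certain totally reflexive relations. The lattice of local clones is not dually atomic (see \cite{GS}), so no system with this property can consist of locally maximal clones only. The problem is to single out the ones that are.

We show that this can be done up to arity two, and that it cannot be done at arity three. Call a relation \emph{trivial} iff all operations preserve it, that is, iff it is empty or defined by a possibly empty conjunction of equalities.

\begin{thm}\label{THM:binary}
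Let $\C$ be a local clone which preserves a nontrivial relation of arity at most two. Then $\C$ is locally maximal if and only if $\C=\pol\rho$, where $\rho$ is one of the following:
\begin{enumerate}
\item[(sub)] a nonempty proper subset of $X$;
\item[(perm)] the graph of a permutation all of whose cycles have the same prime length;
\item[(gr)] an irreflexive symmetric relation in which every finite set has a common neighbor;
\item[(den)] a dense strict partial order in which every finite set has a strict upper and a strict lower bound;
\item[(eq)] a nontrivial equivalence relation;
\item[(cen)] a reflexive symmetric relation other than $X^2$ in which every finite set has a common neighbor;
\item[(ord)] a partial order in which every finite set has an upper and a lower bound.
\end{enumerate}
\end{thm}

Theorem \ref{THM:binary} overlaps with \cite{RS82,RSz84,RS00}, and we claim no priority for the maximality of its individual families. We prove it in full because it locates the border beyond which our main theorem applies.

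The $m$-ary relations on $X$ form the Cantor space $2^{X^m}$, so all finitary relations together form a Polish space. Families like those of Rosenberg, of Rosenberg and Szab\'o, or of Theorem \ref{THM:binary} are Borel subsets of this space. If a family is defined by demanding some additional structure, such as a group operation or a homomorphism, then it is still \emph{analytic}, i.e.\ a continuous image of a Borel set.

\begin{thm}\label{THM:main}
Let $\L$ be an analytic set of relations on $X$, of arbitrary finite arities, such that $\pol\rho$ is locally maximal for all $\rho\in\L$. Then there is a ternary relation $\sigma$ such that $\pol\sigma$ is locally maximal, but is not conjugate by a permutation of $X$ to $\pol\rho$ for any $\rho\in\L$.
\end{thm}

Thus every correct list of Rosenberg's kind is incomplete, however the defining relations are chosen. We can say exactly what becomes of the number six.

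\begin{cor}\label{COR:number}
The least number of Borel sets of relations whose members define exactly the locally maximal clones on $X$ is $\aleph_1$.
\end{cor}

\begin{cor}\label{COR:descriptions}
The locally maximal clones on $X$ cannot be described by countably many families of relations, each axiomatized by a sentence of $L_{\omega_1\omega}$, even if the sentences may use countably many existentially quantified auxiliary relations and functions. Neither can they be described by an analytic set of countable generating sequences.
\end{cor}

We make no assertion about coanalytic lists, or about uncountable base sets.

To prove Theorem \ref{THM:main}, we construct clones which are locally maximal because a certain infinite configuration is absent from their invariant relations, although it is approximated there up to any prescribed countable rank. An analytic list would bound these ranks. This way of using the boundedness theorem is familiar from Banach space theory \cite{Bou80}; descriptive set theory has been applied to clones before in \cite{Gol}.

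\subsection{Notation and notions}

An \emph{invariant} of a set of operations is a finitary relation preserved by all of them. Invariants are closed under arbitrary intersections, directed unions, and \emph{pp-definitions}, i.e.\ definitions using conjunction, equality and existential quantification. Every proper local clone has a nontrivial invariant. This gives the following principle, which we use constantly.
\begin{enumerate}
\item[(M)] If $\C$ is locally maximal, then $\C=\pol\rho$ for every nontrivial invariant $\rho$ of $\C$.
\end{enumerate}
Conversely, if $\rho$ is nontrivial and $\pol R\sub\pol\rho$ for all nontrivial invariants $R$ of $\pol\rho$, then $\pol\rho$ is locally maximal. We call $X^m$ the \emph{full} relation. For binary $\rho$, we write $\rho^n$ for its $n$-fold relational product. Maps are applied to tuples entrywise, and $v[A]$ is the image of $A$ under $v$.

\subsection{A comb for the journey}

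For a linear order $\Lambda$, set
$$
K_\Lambda=\{(x,y,z)\in\Lambda^3: x=y \text{ or } \max(x,y)<z\}.
$$
Up to degenerate triples, this is the $C$-relation \cite{AN98} of a comb-shaped tree. We omit the subscript when $\Lambda$ is clear. A \emph{$\Lambda$-comb in} a relation $\sigma\sub X^3$ is an injection $\Lambda\to X$ which maps $K_\Lambda$ into $\sigma$.

\begin{defn}
A pair $(\sigma,\sigma')$ of ternary relations is \emph{fragile} iff $\sigma'$ is nontrivial, $\sigma$ contains no triple $(x,y,x)$ with $x\neq y$, and there is $k:X\to\Q$ which maps $\sigma'$ into $K_\Q$ and satisfies $k(x)=k(z)\neq k(y)$ for some $(x,y,z)\in\sigma$.
\end{defn}

\begin{lem}\label{LEM:fragile}
If a locally maximal clone preserves both members of a fragile pair $(\sigma,\sigma')$, then there is no $\Q$-comb in $\sigma'$.
\end{lem}
\begin{proof}
If $j$ were such a comb, then $j\circ k$ would preserve $\sigma'$ but not $\sigma$, contradicting (M).
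\end{proof}

\section{Sufficiencies for local maximality}

We show that the seven families of Theorem \ref{THM:binary} yield locally maximal clones. Call $A\sub X^n$ \emph{independent} iff no two distinct elements of $A$ are $\rho$-related in all coordinates.

\begin{lem}\label{LEM:extend}
Let $\rho$ be of type (gr), (den), (eq), (cen) or (ord).
\begin{enumerate}
\item Every map from a finite independent set $A\sub X^n$ to $X$ extends to an operation in $\pol\rho$.
\item If $(a,b),(a',b')\in\rho$ and $a\neq b$, then some unary operation in $\pol\rho$ sends $(a,b)$ to $(a',b')$.
\end{enumerate}
\end{lem}
\begin{proof}
For (gr), extend the given map one point at a time, always choosing a common neighbor of the previous values. For (eq), obtain (1) by a map which is constant on the classes of $X^n$. For (cen), obtain (1) by sending everything outside $A$ to a common neighbor of the image of $A$. In these two cases, every map into $\{a',b'\}$ preserves $\rho$, which gives (2).

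For (ord) and (den), let $U$ consist of the points strictly above some element of $A$, and let $L=X^n\sm(A\cup U)$. For (ord), send $U$ to an upper and $L$ to a lower bound of the image of $A$. To get (2), send the points $\geq b$ to $b'$ and all others to $a'$. For (den), there are chains of order type $\Q$ above and below the image of $A$, and through $a'$ and $b'$. Every countable partial order has a strictly increasing map into $\Q$. Mapping $U$ and $L$ into the first two chains gives (1), and mapping $X$ into the third gives (2).
\end{proof}

\begin{prop}\label{PROP:sufficient}
If $\rho$ is as in Theorem \ref{THM:binary}, then $\pol\rho$ is locally maximal.
\end{prop}
\begin{proof}
Let $R$ be a nontrivial $m$-ary invariant of $\pol\rho$. Deleting repeated coordinates, we may assume that no two coordinates agree throughout $R$. Write finitely many tuples of $R$ as the rows of a matrix with $m$ distinct columns.

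Let $\rho$ be as in Lemma \ref{LEM:extend}. If no projection of $R$ to an ordered pair of distinct coordinates is contained in $\rho$, then by adding rows we can make the columns independent, and (1) shows that $R$ is full. Hence some such projection is contained in $\rho$. It equals $\rho$ by (2), so $\pol R\sub\pol\rho$.

For (sub), an operation in $\pol\rho$ can take arbitrary values on columns with an entry outside $\rho$. So some unary projection of $R$ is contained in $\rho$, and it then equals $\rho$. For (perm), let $\rho$ be the graph of $\pi$. An operation in $\pol\rho$ can take arbitrary values on columns from distinct $\pi$-orbits. So some binary projection of $R$ is contained in the graph of a power $\pi^i\neq\mathrm{id}$. It then equals this graph, and $\pi$ is a power of $\pi^i$.
\end{proof}

\section{Necessities for local maximality}

Let $\C$ be locally maximal with a nontrivial invariant of arity at most two. If there is a unary one, we are in case (sub), so assume there is none. Then any point is sent to any other by a unary operation of $\C$. Moreover, every nonempty binary invariant has full unary projections and is either reflexive or irreflexive. By (M), a nontrivial reflexive invariant puts all constants into $\C$, so that nontrivial invariants of the two kinds cannot coexist.

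\subsection{Those who never meet themselves}

Assume that there is a nonempty irreflexive binary invariant, and call all such invariants \emph{digraphs}. An invariant containing one constant tuple contains all of them, and is therefore trivial by (M). Call a digraph \emph{directed} iff every finite set has a common out-neighbor and a common in-neighbor. A directed digraph $\rho$ contains a sequence $(z_i)_{i\in\Z}$ with $(z_i,z_j)\in\rho$ for all $i<j$.

\begin{lem}\label{LEM:directed}
Either $\C$ is of type (perm), or all digraphs are directed.
\end{lem}
\begin{proof}
Let $\rho$ be a digraph. The binary relation of having a common out-neighbor is trivial, so it is equality or full. If it is full, then so is its $m$-ary version for every $m$, this being a trivial relation with full binary projections. The same holds for in-neighbors. If one of the two binary relations were equality and the other full, then one vertex would be adjacent to all vertices, including itself. So $\rho$ is directed, or it is the graph of a permutation $\pi$.

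In the latter case, every power of $\pi$ is the identity or has no fixed point. If the order of $\pi$ is not prime, then there are a power $\pi^i\neq\mathrm{id}$ and an orbit $A$ of $\pi^i$ which is disjoint from $\pi[A]$. The map which is $\pi^i$ on $A$ and the identity elsewhere commutes with $\pi^i$ but not with $\pi$, contradicting (M).
\end{proof}

From now on, let all digraphs be directed.

\begin{lem}\label{LEM:order}
Either $\C$ is of type (gr), or some digraph is a strict partial order.
\end{lem}
\begin{proof}
Let $\rho$ be a digraph. As it is directed, none of its powers is equality. If $\rho$ has a directed cycle, then all large powers are therefore full. The last power $\sigma$ which is not full is a digraph, and $\sigma^2$ is full. Hence $\sigma\cap\sigma^{-1}$ is a symmetric digraph, and $\C$ is of type (gr).

So let $\rho$ be acyclic, and consider the digraph $\sigma=\rho\cap\rho^2$. We claim that some pair is joined by arbitrarily long directed $\sigma$-paths. Otherwise, let $\ell(x,y)$ be the greatest length of such a path from $x$ to $y$, whenever there is one. Since $\ell(x,z)+\ell(z,y)\leq\ell(x,y)$, we can define $h:X\to\Z$ one point at a time so that always $h(y)-h(x)\geq\ell(x,y)$. Take $(a,b)\in\sigma$ and $N>h(b)-h(a)$, and choose a sequence $(z_i)_{i\in\Z}$ as above for the digraph $\sigma^N$. The map
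$$
x\mapsto z_{\lfloor (h(x)-h(a))/N\rfloor}
$$
preserves $\sigma^N$ but identifies $a$ and $b$. This contradicts (M) and proves the claim.

Pick $a,b$ and numbers $n_i>n_1+\dots+n_{i-1}$ with $(a,b)\in\sigma^{n_i}$ for all $i\geq1$. Then $(a,b)\in\rho^n$ whenever $n_i\leq n\leq 2n_i$, and hence whenever $n$ is a nonempty sum of distinct terms $n_i$. Let $S_m$ be the set of sums of at least $m$ distinct terms. The directed union
$$
\bigcup_{m\geq1}\ \bigcap_{n\in S_m}\rho^n
$$
is an invariant containing $(a,b)$. It is irreflexive as $\rho$ is acyclic, and it is transitive as $S_{m+m'}\sub S_m+S_{m'}$.
\end{proof}

\begin{lem}\label{LEM:dense}
If a digraph $<$ is a strict partial order, then it is of type (den).
\end{lem}
\begin{proof}
Only density remains to be shown. Write $\ll$ for the square of $<$, and suppose that $a<b$ but not $a\ll b$. Choose $b<c_0<c_1<\cdots$ so that every $x\in X$ is below some $c_n$, and let $n(x)$ be the least such $n$. Choose unary $e_n\in\C$ recursively so that $c_n\ll e_n(a)$, and $e_i(c_i)\ll e_n(a)$ for all $i<n$. Let $U=\{a\}\cup\{x:a\ll x\}$. Set $e(x)=e_{n(x)}(x)$ for $x\in U$, and $e(x)=x$ otherwise.

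Let $x\ll y$; we check that $e(x)\ll e(y)$. If $y\notin U$, then $x\notin U$ and there is nothing to show. So let $y\in U$ and $n=n(y)$, so that $e_n(a)\leq e(y)$. If $x\notin U$, then $e(x)<c_n\ll e_n(a)$. If $x\in U$ and $i=n(x)<n$, then $e(x)<e_i(c_i)\ll e_n(a)$. If $x\in U$ and $n(x)=n$, then we use that $e_n$ preserves $\ll$. Thus $e$ preserves $\ll$. But $e(b)=b<e(a)$, contradicting (M).
\end{proof}

\subsection{Those who always do}

Assume now that $\C$ has a nontrivial reflexive binary invariant, so that it contains the constants. Such a relation is violated by some unary operation with two values. On the other hand, these operations preserve every relation of arity at least three which contains all non-injective tuples. By (M) we get:
\begin{enumerate}
\item[(R)] An invariant of arity at least three which contains all non-injective tuples is full.
\end{enumerate}

\begin{lem}\label{LEM:symmetric}
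If $\C$ has a nontrivial symmetric binary invariant $\rho$, then $\rho$ is of type (eq) or (cen).
\end{lem}
\begin{proof}
Let $\rho$ be non-transitive, and take $(u,v)\in\rho^2\sm\rho$. All maps into $\{u,v\}$ preserve $\rho^2$, and some of them violate $\rho$. So $\rho^2$ is full by (M), i.e.\ any two points have a common neighbor. By induction and (R), so do any $m$ points.
\end{proof}

Assume from now on that all symmetric binary invariants are trivial. Then all nontrivial binary invariants are antisymmetric.

\begin{lem}\label{LEM:diameter}
If $\rho$ is a nontrivial binary invariant, then $\rho^2$ is not full.
\end{lem}
\begin{proof}
Suppose that $\rho^2$ is full, and write $x\to y$ for $(x,y)\in\rho$. Let $B(x,y)$ be the set of all $z$ such that every unary $e\in\C$ with $e(x)=e(y)$ satisfies $e(z)=e(x)$. We claim:
\begin{equation}\label{EQ:box}
\text{If $f\in\C$ and $f(\bar x)=f(\bar y)$, then $f$ is constant on } \textstyle\prod_i B(x_i,y_i).
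\end{equation}
First let $\bar z\in\prod_i\{x_i,y_i\}$. Choose $m_i$ with $x_i\to m_i\to y_i$. Let $(z_i',z_i'')$ be $(x_i,m_i)$ if $z_i=x_i$, and $(m_i,y_i)$ otherwise. Then coordinatewise
$$
\bar x\to\bar m\to\bar y,\qquad \bar x\to\bar z'\to\bar m\to\bar z''\to\bar y,\qquad \bar z'\to\bar z\to\bar z''.
$$
By antisymmetry, $f$ takes the value $f(\bar x)$ at $\bar m$, then at $\bar z'$ and $\bar z''$, and then at $\bar z$. Since $\C$ contains the constants, we can now enlarge the factors $\{x_i,y_i\}$ to $B(x_i,y_i)$ one at a time. This proves \eqref{EQ:box}. Applied to compositions $e\circ f$, it shows that $B=\{(x,y,z):z\in B(x,y)\}$ is an invariant.

Call a set $Q$ \emph{equilateral} iff $Q\sub B(x,y)$ for all distinct $x,y\in Q$. Since $\rho^2$ is full, there are distinct points $a\to b\to c\to a$, and they form an equilateral set. In particular $B$ is nontrivial, as $B(x,x)=\{x\}$.

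Let $U_m$ be the least invariant containing $\{a,b\}^m$. The symmetric relation $U_2$ is full. If $U_m$ is full, then $U_{m+1}$ contains all non-injective tuples, and is full by (R). Hence every finite set is contained in $f[\{a,b\}^n]$ for some $f\in\C$.

Apply this to a finite equilateral set $Q\supseteq\{a,b,c\}$, and choose one preimage for each element of $Q$. Substituting constants, we may assume that no coordinate is constant on these preimages. Set $w=f(c,\dots,c)$, and let $e\in\C$ be unary. If $e$ identifies $w$ with an element of $Q$, then $e\circ f$ is constant on $\{a,b,c\}^n$ by \eqref{EQ:box}. If $e$ identifies two elements of $Q$, then it is constant on $Q$. Repeated use of \eqref{EQ:box} then makes $e\circ f$ constant on $\{a,b\}^n$, and hence again on $\{a,b,c\}^n$. Therefore $w\notin Q$, and $Q\cup\{w\}$ is equilateral.

So there is an infinite equilateral set. Every injection of $X$ into it preserves $B$, and some such injection violates the antisymmetric relation $\rho$. This contradicts (M).
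\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:binary}]
By Proposition \ref{PROP:sufficient} and Lemmas \ref{LEM:directed}--\ref{LEM:symmetric}, only the situation of Lemma \ref{LEM:diameter} remains. Let $\rho$ be a nontrivial binary invariant. No power of $\rho$ is full, for otherwise the last non-full power would contradict that lemma. So the powers form an increasing chain of antisymmetric invariants, whose union is a nontrivial invariant partial order. The binary relation of having a common upper bound is symmetric and not equality, hence full. By induction and (R), all finite sets have upper bounds, and dually they have lower bounds. Thus $\C$ is of type (ord).
\end{proof}

\section{Beyond arity two}

The goal of this section is the following.

\begin{prop}\label{PROP:wild}
For every countable limit ordinal $\alpha\geq\omega$ there is a locally maximal clone on $X$, every nontrivial invariant of which pp-defines a fragile pair $(\sigma,\sigma')$ with an $\alpha$-comb in $\sigma'$.
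\end{prop}

Fix $\alpha$. The base set will be a quotient of a term algebra, which we control through maps into linear orders.

\subsection{The art of folding}

\begin{defn}
Let $\Lambda,\Lambda'$ be linear orders and $\theta\in\Lambda$. Set $\delta(\theta)=1$, and $\delta(x)=0$ for $x<\theta$. A \emph{fold at $\theta$} is a map $h:\Lambda^n\to\Lambda'$ of the form
$$
h(\bar x)=\begin{cases} g(\delta(x_1),\dots,\delta(x_n)) & \text{if } \max\bar x\leq\theta,\\ e(\max\bar x) & \text{if } \max\bar x>\theta,\end{cases}
$$
where $g:\{0,1\}^n\to\Lambda'$ is arbitrary, and $e:(\theta,\infty)\to\Lambda'$ is strictly increasing with all values above those of $g$.
\end{defn}

\begin{lem}\label{LEM:fold}
If $h$ is a fold and $(x_i,y_i,z_i)\in K_\Lambda$ for all $i$, then $(h(\bar x),h(\bar y),h(\bar z))\in K_{\Lambda'}$.
\end{lem}
\begin{proof}
Assume $h(\bar x)\neq h(\bar y)$, and let $m$ be the largest entry of $\bar x$ and $\bar y$. Then $m\geq\theta$, and there is $i$ with $x_i\neq y_i$ and $\max(x_i,y_i)=m$. So $z_i>m$, whence $h(\bar z)$ exceeds $h(\bar x)$ and $h(\bar y)$.
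\end{proof}

\begin{lem}\label{LEM:threePoints}
Let $(x,y,z),(x',y',z')\in K_\Q$ with $x\neq y$, and let $M\in\Q$. There is a unary fold which sends $(x,y,z)$ to $(x',y',z')$, exceeds $M$ on $(z,\infty)$, and has the following property.
\begin{enumerate}
\item If $x'=y'$, it maps $(-\infty,z]$ into $\{x',z'\}$.
\item If $x'\neq y'$, it maps $(-\infty,\max(x,y)]$ into $\{x',y'\}$, and it maps $(\max(x,y),z)$ increasingly into any prescribed nonempty interval $(m,z')$.
\end{enumerate}
\end{lem}
\begin{proof}
Fold at $z$ in the first case, and at $\max(x,y)$ in the second. The required map $e$ exists because $\Q$ embeds into each of its nonempty open intervals.
\end{proof}

\subsection{Planting the forest}

A \emph{system} consists of countably many constant and operation symbols, among them three constants $p,q,r$, and of a set of equations between closed terms. Let $T$ be its set of closed terms. We consider maps $v:T\to\Lambda_v$, where each $\Lambda_v$ is an order isomorphic to $\Q$.

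\begin{defn}
A set $V$ of such maps is \emph{coherent} iff every $v\in V$ satisfies the following.
\begin{enumerate}
\item[(V1)] $v$ sends $(p,q,r)$ into $K$, and gives both sides of each equation the same value.
\item[(V2)] For every operation symbol $f$ there are $v'\in V$ and a fold $h$ such that for all terms $t_1,\dots,t_n$,
$$
v(f(t_1,\dots,t_n))=h(v'(t_1),\dots,v'(t_n)).
$$
We call $(v',h)$ a \emph{witness} for $v$ and $f$.
\end{enumerate}
A \emph{valuation} is a member of a coherent set. A triple of terms is \emph{forced} iff all valuations send it into $K$. It is \emph{proper} iff it is forced and some valuation separates its first two entries. If $u$ is a valuation and $A\sub T$ is finite and nonempty, then the characteristic function $\chi:A\to\{0,1\}$ of the set where $u$ attains its maximum on $A$ is called a \emph{split} of $A$.
\end{defn}

Unions of coherent sets are coherent. Hence a map with (V1) which has, for each symbol, a witness whose first component is a valuation, is itself a valuation. When convenient, we identify the orders $\Lambda_v$ with $\Q$.

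We start from the system with just $p,q,r$ and no equations, in which $(p,q,r)$ is proper, and enlarge it by steps of two kinds.

\begin{enumerate}
\item[(A)] Given a split $\chi$ of $A$ and a map $\varphi:\{0,1\}^n\to T$, where $n\geq1$, add an $n$-ary symbol $f$ and the equations
$$
f(t_1,\dots,t_n)=\varphi(\chi(t_1),\dots,\chi(t_n))\qquad(t_1,\dots,t_n\in A).
$$
\item[(B)] Given a proper triple $\tau$, add new constants $a_i,b_i$ for $i<\omega$, and $c_\xi$ for $\xi<\alpha$. Let $\Gamma$ consist of the triples
$$
(p,a_i,r),\qquad (a_i,q,b_i),\qquad (q,b_{i+1},b_i)\qquad(i<\omega)
$$
and of all $(c_\xi,c_\eta,c_\zeta)$ with $\xi\neq\eta$ and $\xi,\eta<\zeta$. For every $\gamma\in\Gamma$, add a unary symbol $f_\gamma$ and the three equations $f_\gamma(\tau_j)=\gamma_j$, where $j=1,2,3$.
\end{enumerate}

The $c_\xi$ will form an $\alpha$-comb. The $a_i$ and $b_i$ are a trap: they produce an infinite descending sequence as soon as $p$ is identified with $r$ but not with $q$.

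Consider any sequence of $\omega$ such steps. Write $T_s$ for the set of terms after step $s$, starting with $T_0=\{p,q,r\}$, and call the union of the systems the \emph{final} system.

\begin{lem}\label{LEM:conservative}
Every valuation of a later or of the final system restricts to a valuation on $T_s$. Every valuation on $T_s$ extends to one of each later system and of the final system, after an enlargement of its order. For each step (B), some valuation separates all its constants $c_\xi$.
\end{lem}
\begin{proof}
The first assertion is clear. For the second, let $V$ be coherent for the $s$-th system, with fixed witnesses. Let $u$ be a valuation which induces the split $\chi$ of the next step, or which separates $\tau_1$ from $\tau_2$, respectively. Add to $V$ a coherent set containing $u$, and fix witnesses for the new members.

Replace each order $\Lambda_v$ by $\Lambda_v+\Q$. Extend each of the fixed folds by letting its map $e$ be the identity on the new copy of $\Q$. For every $v\in V$, we now treat the new symbols.

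In a step (A), the witness for $f$ is $u$ together with a fold at $\max u[A]$ with $g=v\circ\varphi$. In a step (B), set $v(a_i)=v(p)$. Give the $b_i$ strictly decreasing and the $c_\xi$ strictly increasing values in the new copy of $\Q$. Then $v$ sends $\Gamma$ into $K$. The witness for $f_\gamma$ is $u$ together with a fold sending $u(\tau)$ to $v(\gamma)$, which exists by Lemma \ref{LEM:threePoints}.

The formula in (V2) now extends all $v\in V$ simultaneously to $T_{s+1}$, by recursion on terms. The old values are unchanged and the new equations hold, so we obtain a coherent set whose witnesses extend the old ones. Iterate this and take unions of the maps, orders and folds. The result is coherent for the final system. The last assertion follows from our choice of the values $v(c_\xi)$.
\end{proof}

By this lemma, the splits and the proper triples within $T_s$ are the same in all later systems and in the final one. There are only countably many possible steps at each stage. By bookkeeping, we can therefore arrange that \emph{every step (A) or (B) whose data come from the final system is carried out at some stage}. From now on, $T$ and all valuations refer to this final system.

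\subsection{No bottomless pit}

The next lemma is the heart of the construction.

\begin{lem}\label{LEM:wellordered}
Let $v:T\to\Q$ be a valuation, and let $A\sub T$ be finite and nonempty. There is a valuation $w:T\to\Q$ which agrees with $v$ on $A$ and whose values $\leq\max v[A]$ form a well-ordered set.
\end{lem}
\begin{proof}
We use induction on the least $s$ with $A\sub T_s$ and, for fixed $s$, on the greatest depth of a term in $A\sm T_{s-1}$, where $T_{-1}=\emptyset$.

Call the outermost symbol of a term its \emph{head}. Let $A^*$ be the least set containing $A\cup\{p,q,r\}$ which contains, with each term with head $f$, the right sides of the equations introduced for $f$. These right sides are finitely many, and they are constants or terms of a system preceding $f$. Hence $A^*$ is finite, and the elements of $A^*\sm A$ are constants or lie in $T_{s-1}$. Set $M=\max v[A^*]$.

Call an operation symbol \emph{active} iff it is the head of a term in $A^*$. Call a step (B) \emph{active} iff one of its constants lies in $A^*$. There are finitely many active symbols and steps, and all occur by stage $s$. Each triple of $\Gamma$ contains a new constant, so if $f_\gamma$ is active, then so is its step.

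Let $w$ agree with $v$ on $p,q,r$. We go through the steps in order, first defining $w$ on the constants of a step and then choosing witnesses for its operation symbols. The witness for $f$ defines $w$ on all terms with head $f$. We ensure that the equations hold, and that $w$ agrees with $v$ on $A^*$.

\textbf{Case 1: an active symbol $f$.} Let $(v',h)$ be a witness for $v$ and $f$, where $h$ is a fold at $\theta$. Let $A'$ consist of the arguments of the terms in $A^*$ with head $f$, and of the arguments on the left sides of the equations for $f$. Each element of $A'$ lies in $T_{s-1}$ or is a proper subterm of a term in $A\sm T_{s-1}$. By induction, there is a valuation $w'$ which agrees with $v'$ on $A'$ and whose values $\leq M'=\max v'[A']$ are well-ordered.

There is a fold $h'$ which agrees with $h$ on $(-\infty,M']^n$ and exceeds $M$ elsewhere. Indeed, if $\theta\leq M'$, we change $e$ above $M'$. If $\theta>M'$, then $h$ is constant on $(-\infty,M']^n$, and we fold at $M'$ with constant $g$. Take $(w',h')$ as the witness. Then $w$ agrees with $v$ on the terms in $A^*$ with head $f$, and on the left sides of the equations for $f$. These equations hold because their right sides lie in $A^*$. The values $\leq M$ of $w$ on terms with head $f$ are well-ordered, since $g$ has finite range and $e$ is increasing.

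\textbf{Case 2: an inactive symbol of a step (A).} Use a valuation inducing the split of this step, and the corresponding fold with $g=w\circ\varphi$ and with all values of $e$ above $M$. No new values $\leq M$ appear.

\textbf{Case 3: an inactive step (B).} Set $w(a_i)=v(p)$. Give the $b_i$ strictly decreasing and the $c_\xi$ strictly increasing values above $M$. Then $w$ sends $\Gamma$ into $K$, and whenever $w(\gamma_1)\neq w(\gamma_2)$ we have $w(\gamma_3)>M$. For each $f_\gamma$, use any valuation separating $\tau_1$ from $\tau_2$ and a fold from Lemma \ref{LEM:threePoints}, with $m\geq M$ in its second case. Again no new values $\leq M$ appear.

\textbf{Case 4: an active step (B).} The valuation $v$ sends $\Gamma$ into $K$, by Lemma \ref{LEM:fold}, since $\tau$ is forced and $v$ satisfies the equations for the $f_\gamma$. Choose $N$ such that $a_i,b_i\notin A^*$ for all $i\geq N$. Let $w$ agree with $v$ on all $c_\xi$, and on $a_i,b_i$ for $i<N$. Set
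$$
w(a_i)=w(b_i)=v(q)\qquad(i\geq N).
$$
Then $w$ also sends $\Gamma$ into $K$. Indeed, the modified triples $(p,a_i,r)$ are sent to $v(p,q,r)$, and in all other modified triples the first two values coincide.

Let $W$ be the set of values of $w$ on $p,q,r$ and on the constants of this step. This set is well-ordered. For otherwise there would be $\xi<\eta<\zeta$ with $v(c_\xi)>v(c_\eta)>v(c_\zeta)$, whereas $v$ sends $(c_\xi,c_\eta,c_\zeta)$ into $K$.

The active symbols $f_\gamma$ are treated by Case 1. For the others, note that the entries of $\tau$ lie in $T_{s-1}$. By induction, there is a valuation $u$ which separates $\tau_1$ from $\tau_2$ and whose values $\leq u(\tau_3)$ are well-ordered. Enumerate $\Gamma$ by the positive integers, and let $z_j\in W$ be the value of $w$ on the third entry of the $j$-th triple. If the corresponding symbol is inactive, take as its witness $u$ and a fold from Lemma \ref{LEM:threePoints}, with $m=z_j-1/j$ in its second case. The values $\leq M$ of $w$ on terms with this head lie in $W$ or in a well-ordered set $W_j\sub(z_j-1/j,z_j)$.

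The union of the $W_j$ is well-ordered. Suppose instead that $x_1>x_2>\cdots$ with $x_k\in W_{j_k}$. Each $W_j$ contains only finitely many $x_k$, so $j_k\to\infty$. Since $W$ is well-ordered, we can pass to a subsequence on which $z_{j_k}$ is nondecreasing. But then $x_k>z_{j_1}-1/j_k>x_1$ for large $k$, a contradiction.

This completes the definition of $w$, which is a valuation. Apart from those at $p,q,r$, its values $\leq M$ come from finitely many instances of Cases 1 and 4, each contributing a well-ordered set. So they are well-ordered.
\end{proof}

\subsection{All roads lead to the comb}

Identify two terms iff all valuations agree on them. By (V2), this is a congruence of the term algebra. The quotient is countable, and it is infinite by the last assertion of Lemma \ref{LEM:conservative}; we take it as our base set $X$. Valuations and splits now live on $X$. Let $\F$ be the set of operations induced by the operation symbols, and set
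$$
E=\{\text{forced triples}\}\sub X^3,\qquad D=\{(x,x,z):x,z\in X\}.
$$
By (V2) and Lemma \ref{LEM:fold}, $\F$ preserves $E$. Distinct points are separated by a valuation, so $E$ contains no triple $(x,y,x)$ with $x\neq y$. It does contain the injective triple $(p,q,r)$, so it is nontrivial. The steps of the construction give the following.
\begin{enumerate}
\item[(A')] For every split $\chi$ of a finite set $A\sub X$ and every $\varphi:\{0,1\}^n\to X$, some $f\in\F$ satisfies $f(x_1,\dots,x_n)=\varphi(\chi(x_1),\dots,\chi(x_n))$ on $A^n$. In particular, if $1\leq|A|\leq2$, then every map $A^n\to X$ extends to an operation in $\F$.
\item[(B')] For every $\tau\in E\sm D$ there are elements $a_i,b_i$ and distinct elements $c_\xi$ such that every invariant of $\F$ containing $\tau$ contains the corresponding set $\Gamma$.
\end{enumerate}

The next proof uses the reduction to least arity which is standard in proofs of Rosenberg's theorem.

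\begin{lem}\label{LEM:reduction}
Every nontrivial invariant of $\F$ pp-defines a relation $\sigma$ with $D\subsetneq\sigma\sub E$.
\end{lem}
\begin{proof}
Among the nontrivial relations pp-definable from the given one, let $\sigma$ have least arity $m$. Then no two coordinates agree throughout $\sigma$. Call a tuple \emph{thin} iff it has at most two distinct entries. By (A'), $\sigma$ contains all constant tuples, and for each of its thin tuples it contains one in $\{p,q\}^m$ with the same equalities. If any two coordinates were separated by a thin tuple of $\sigma$, we could take such tuples as the rows of a matrix over $\{p,q\}$ with distinct columns. Then (A') would make $\sigma$ full. So $m\geq2$, and after permuting coordinates,
\begin{equation}\label{EQ:thin}
x_1=x_2\quad\text{for all thin }\bar x\in\sigma.
\end{equation}
There is $\tau\in\sigma$ with $\tau_1\neq\tau_2$, so in fact $m\geq3$.

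For $i\neq j$, the relation $\{\bar x\in\sigma:x_i=x_j\}$ is trivial by the minimality of $m$. A trivial relation containing a tuple with $x_1\neq x_2$ contains a thin such tuple. By \eqref{EQ:thin}, all $\bar x\in\sigma$ with $x_1\neq x_2$ are therefore injective. If $m\geq4$, then the projection of $\sigma$ to the first three coordinates is trivial and contains an injective triple. So it contains $(p,q,p)$, which we have just excluded. Hence $m=3$.

If a valuation sends $\bar x\in\sigma$ outside $K$, then the split it induces on $\{x_1,x_2,x_3\}$ separates $x_1$ from $x_2$. By (A'), this contradicts \eqref{EQ:thin}. So $\sigma\sub E$. Finally, a valuation separating $\tau_1$ from $\tau_2$ induces the split $(0,0,1)$ on $\tau$, so $D\sub\sigma$ by (A').
\end{proof}

\subsection{The trap snaps shut}

Since the lattice of local clones is not dually atomic, the following needs an argument.

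\begin{lem}\label{LEM:zorn}
$\F$ is contained in a locally maximal clone.
\end{lem}
\begin{proof}
We claim that no proper local clone containing $\F$ contains a unary operation $e$ with $e(p)=e(r)=p$ and $e(q)=q$. Suppose that one does. By Lemma \ref{LEM:reduction}, it has an invariant $\sigma$ with $D\subsetneq\sigma\sub E$. By (B'), $\sigma$ contains one of the sets $\Gamma$, and hence its image under $e$. From $(p,e(a_i),p)\in E$ we get $e(a_i)=p$. Writing $d_i=e(b_i)$, we obtain
$$
(p,q,d_i)\in E\quad\text{and}\quad(q,d_{i+1},d_i)\in E\qquad(i<\omega).
$$
By Lemma \ref{LEM:wellordered}, there is a valuation $w$ with $w(p)\neq w(q)$ whose values $\leq w(d_0)$ are well-ordered. The first triples give $w(d_i)>w(q)$ for all $i$. The second then give $w(d_{i+1})<w(d_i)$ for all $i$. This contradiction proves the claim.

The condition on $e$ concerns only three points. So the local closure of the union of a nonempty chain of proper local clones containing $\F$ contains no such $e$ either, and is proper. As $\pol E$ is a proper local clone containing $\F$, Zorn's lemma applies.
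\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:wild}]
Let $\C\supseteq\F$ be locally maximal. By Lemma \ref{LEM:reduction}, any nontrivial invariant of $\C$ pp-defines some $\sigma$ with $D\subsetneq\sigma\sub E$, and hence also
$$
\sigma'=\{(x,y,z):\exists t\ \ (x,y,t)\in\sigma\ \wedge\ (x,t,z)\in\sigma\}.
$$
We have $D\sub\sigma'$, and neither $\sigma$ nor $\sigma'$ contains a triple $(x,y,x)$ with $x\neq y$. By (B'), there is an $\alpha$-comb $(c_\xi)_{\xi<\alpha}$ in $\sigma$. Then $\xi\mapsto c_{2\xi}$ is an $\alpha$-comb in $\sigma'$: for $\xi\neq\eta$, take $t=c_{2\max(\xi,\eta)+1}$. In particular, $\sigma'$ is nontrivial.

It remains to find the map $k$. Take $\tau\in\sigma\sm D$. By Lemma \ref{LEM:wellordered}, there is a valuation $w:X\to\Q$ which separates $\tau_1$ from $\tau_2$ and whose values $\leq w(\tau_3)$ are well-ordered. So among the triples $(x,y,z)\in\sigma$ with $w(x)\neq w(y)$, we can fix one for which $w(z)$ is least. Let $k$ arise from $w$ by replacing the value $w(z)$ with the smaller value $w(x)$ wherever it occurs. Then $k(x)=k(z)\neq k(y)$.

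Let $(x',y',z')\in\sigma'$, with $t$ as in the definition of $\sigma'$. If $w(x')=w(y')$, then $k(x')=k(y')$. Otherwise $w(t)$ exceeds $w(x')$ and $w(y')$, and $w(t)\geq w(z)$ by minimality. Since $(x',t,z')\in\sigma$, we also have $w(z')>w(t)$. Therefore $k(z')=w(z')$ exceeds $k(x')$ and $k(y')$. So $k$ maps $\sigma'$ into $K_\Q$, and $(\sigma,\sigma')$ is fragile.
\end{proof}

\section{Proofs of the main theorem and the corollaries}

We use two classical facts. By the boundedness theorem, the ranks of the trees in an analytic set of well-founded trees on a countable set have a countable upper bound \cite[31.2]{Kec95}. By a theorem of Sierpi\'nski, every $\boldsymbol\Sigma^1_2$ subset of a Polish space is a union of $\aleph_1$ Borel sets \cite[38.8]{Kec95}.

\begin{proof}[Proof of Theorem \ref{THM:main}]
The conjugates of the members of $\L$ form an analytic set, so we may assume that $\L$ is closed under permutations of $X$. Let $\L'$ consist of the second components of all fragile pairs which are pp-definable from a member of $\L$. There are countably many pp-formulas, each induces a Borel map on relations, and fragility asserts the existence of a map $k$ with a Borel property. Hence $\L'$ is analytic. By Lemma \ref{LEM:fragile}, there is no $\Q$-comb in any $\sigma'\in\L'$.

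Set $I_n=\{i/2^n:0\leq i\leq2^n\}$. Let $S(\sigma')$ be the tree of all $I_n$-combs in $\sigma'$, for $n<\omega$, ordered by extension and with the empty map as its root. It depends continuously on $\sigma'$. An infinite branch would be a comb on the dyadic rationals of $[0,1]$, and would restrict to a $\Q$-comb. So the trees $S(\sigma')$ with $\sigma'\in\L'$ form an analytic set of well-founded trees. Fix a countable ordinal $\beta$ greater than the ranks of all their nodes, and set $\alpha=\omega^{\beta+1}$.

No $\sigma'\in\L'$ has an $\alpha$-comb. Suppose that $j$ is one. We claim that if $d:I_n\to\alpha$ satisfies $d(x)+\omega^\xi\leq d(y)$ for all consecutive $x<y$, then the node $j\circ d$ has rank at least $\xi$. Indeed, for each $\eta<\xi$ we can extend $d$ to $I_{n+1}$ by sending the midpoint of $x$ and $y$ to $d(x)+\omega^\eta$. The extension satisfies the condition for $\eta$, so the claim follows by induction on $\xi$. Taking $n=0$, $d(0)=0$ and $d(1)=\omega^\beta$, we get a node of rank at least $\beta$, a contradiction.

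Now let $\C$ be the clone given by Proposition \ref{PROP:wild} for this $\alpha$. If $\C=\pol\rho$ with $\rho\in\L$, then $\rho$ is a nontrivial invariant of $\C$. It therefore pp-defines a fragile pair with an $\alpha$-comb in its second component, which is impossible. Finally, $\C$ has a nontrivial ternary invariant, and by (M) it is the clone of that relation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:number}]
A countable union of Borel sets is Borel, so countably many do not suffice by Theorem \ref{THM:main}. For the upper bound, observe that $\pol\rho$ is locally maximal if and only if $\rho$ is nontrivial and the following holds. There is a sequence $(f_i)_{i<\omega}$ in $\pol\rho$ such that for every $g\in\O\sm\pol\rho$, every partial operation with finite domain extends to a composition of $g$, the $f_i$ and projections. This condition is clearly sufficient. It is necessary because we can take a sequence which is dense in $\pol\rho$ for pointwise convergence, and composition is continuous. The condition is $\boldsymbol\Sigma^1_2$, so the set of all such $\rho$ is a union of $\aleph_1$ Borel sets.
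\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:descriptions}]
The models on $X$ of a sentence of $L_{\omega_1\omega}$ form a Borel set. Forgetting the auxiliary symbols gives an analytic set of relations, and a countable union of analytic sets is analytic. So Theorem \ref{THM:main} yields the first assertion. For the second, suppose that the sequences in some analytic set locally generate exactly the locally maximal clones. The nontrivial relations which are preserved by one of these sequences form an analytic set. By (M), they define exactly the locally maximal clones, contradicting Theorem \ref{THM:main}.
\end{proof}

\begin{thebibliography}{RSz84}

\bibitem[AN98]{AN98} S.~A. Adeleke and P.~M. Neumann, \emph{Relations related to betweenness: their structure and automorphisms}, Mem. Amer. Math. Soc. 131 (1998), no.~623.

\bibitem[BCP10]{BCP} M.~Bodirsky, H.~Chen, and M.~Pinsker, \emph{The reducts of equality up to primitive positive interdefinability}, J. Symbolic Logic 75 (2010), 1249--1292.

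\bibitem[Bou80]{Bou80} J.~Bourgain, \emph{On separable Banach spaces, universal for all separable reflexive spaces}, Proc. Amer. Math. Soc. 79 (1980), 241--246.

\bibitem[Gav65]{Gav65} G.~P. Gavrilov, \emph{On functional completeness in countable-valued logic} (Russian), Problemy Kibernetiki 15 (1965), 5--64.

\bibitem[Gol04]{Gol} M.~Goldstern, \emph{Analytic clones}, arXiv:math/0404214.

\bibitem[GP08]{GP08} M.~Goldstern and M.~Pinsker, \emph{A survey of clones on infinite sets}, Algebra Universalis 59 (2008), 365--403.

\bibitem[GS02]{GS} M.~Goldstern and S.~Shelah, \emph{Large intervals in the clone lattice}, arXiv:math/0208066.

\bibitem[Kec95]{Kec95} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[MP05]{MP} H.~Machida and M.~Pinsker, \emph{The minimal clones above the permutations}, arXiv:math/0512367.

\bibitem[Rom77]{Rom77} B.~A. Romov, \emph{The Galois connection between iterative Post algebras and relations on an infinite set} (Russian), Kibernetika (Kiev) 3 (1977), 62--64.

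\bibitem[Ros70]{Ros70} I.~G. Rosenberg, \emph{\"Uber die funktionale Vollst\"andigkeit in den mehrwertigen Logiken}, Rozpravy \v{C}eskoslovensk\'e Akad. V\v{e}d, \v{R}ada Mat. P\v{r}\'{\i}rod. V\v{e}d 80 (1970), 3--93.

\bibitem[RS82]{RS82} I.~G. Rosenberg and D.~Schweigert, \emph{Locally maximal clones}, Elektron. Informationsverarb. Kybernet. 18 (1982), 389--401.

\bibitem[RS00]{RS00} I.~G. Rosenberg and D.~Schweigert, \emph{Locally maximal clones II}, J. Autom. Lang. Comb. 5 (2000), 421--455.

\bibitem[RSz84]{RSz84} I.~G. Rosenberg and L.~Szab\'o, \emph{Local completeness I}, Algebra Universalis 18 (1984), 308--326.

\end{thebibliography}

\end{document}
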